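\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\U}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\trop}{trop}

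\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introA}{Theorems \ref{thm:balanced} and \ref{thm:converse}}
\newtheorem*{introB}{Theorem \ref{thm:planes}}
\newtheorem*{introC}{Theorem \ref{thm:lefschetz}}
\newtheorem*{introD}{Theorem \ref{thm:degree}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A deformation of the CSM cycles of matroids]{A deformation of the Chern-Schwartz-MacPherson cycles of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern-Schwartz-MacPherson (CSM) cycles of a matroid are balanced fans whose weights are products of beta invariants of minors. We prove that balancing persists, after a monomial correction, when each beta invariant is replaced by the whole reduced characteristic polynomial in a variable of its own. We also prove that this accounts for all balanced weights that are multilinear in these polynomials. If all variables equal $q$ and the matroid comes from an arrangement over $\FF_q$, the $k$-dimensional cycle is the sum of the tropicalizations of all rational $k$-planes. For arbitrary matroids the cycles come from an action of quantum $\mathfrak{sl}_2$ on the valuative group. We deduce hard Lefschetz theorems that count the linear relations among them, both when $q\neq0$ is not a root of unity and for the original cycles at $q=1$.
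\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bergman fan $\B(M)$ of a matroid $M$ is the local model for smooth spaces in tropical geometry. L\'opez de Medrano, Rinc\'on and Shaw constructed its characteristic classes in \cite{LRS}. Let $M$ have rank $d+1$ on a set $E$ of $n$ elements. A chain of flats $\F=\{\emptyset=F_0\subsetneq\dots\subsetneq F_{k+1}=E\}$ gives a $k$-dimensional cone $\sigma_\F$ of $\B(M)$ and minors $M_i=M|F_{i+1}/F_i$. The Chern-Schwartz-MacPherson (CSM) cycle $\csm_k(M)$ puts on $\sigma_\F$ the weight
\[
(-1)^{d-k}\prod_{i=0}^k\beta(M_i)=\prod_{i=0}^k\overline\chi_{M_i}(1),
\]
where $\beta$ is the beta invariant and $\overline\chi$ is the reduced characteristic polynomial. The four theorems of \cite{LRS} say that these weights are balanced, that they give the CSM class of the complement of a complex arrangement, that they are valuative, and that their degrees are the Taylor coefficients of $\overline\chi_M$ at $1$.

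In this paper we show that the evaluation at $1$ is unnecessary, and we strengthen the four theorems accordingly. Given independent variables $\mathbf t=(t_0,\dots,t_k)$, let $\csm_k(M;\mathbf t)$ put on $\sigma_\F$ the weight
\[
\prod_{i=0}^k t_i^{\,\rk(E)-\rk(F_{i+1})}\;\overline\chi_{M_i}(t_i).
\]
Our first result extends the balancing theorem as far as characteristic polynomials allow.

\begin{introA}
For every matroid $M$, the weighted fan $\csm_k(M;\mathbf t)$ is balanced. Conversely, suppose that weights depending multilinearly on $\overline\chi_{M_0},\dots,\overline\chi_{M_k}$ are balanced for all matroids of rank $d+1$. Then they are a linear combination of the $\binom{d+1}{k+1}$ coefficients of $\csm_k(M;\mathbf t)$.
\end{introA}

Setting every $t_i$ equal to $q$ and dividing by $q^{\binom{k+1}2}$ gives a cycle $\csm_k^q(M)$ with weights in $\ZZ[q]$, which equals $\csm_k(M)$ at $q=1$. It has a geometric meaning over every field. We state two cases here.

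\begin{introB}
Let $M$ be the matroid of an essential hyperplane arrangement in $\PP^d$, and let $\Lambda$ range over the $k$-planes that lie in none of the hyperplanes. Over $\FF_q$ and over $\CC$ respectively,
\[
\csm_k^q(M)=\sum_{\Lambda}\trop(\Lambda)\qquad\text{and}\qquad \csm_k(M)=\int\trop(\Lambda)\,d\Eu(\Lambda).
\]
The integral is taken with respect to the Euler characteristic.
\end{introB}

Valuativity says that every matroid polytope subdivision produces a linear relation among CSM cycles. It leaves open how many other relations there are. We show in Theorem~\ref{thm:operators} that quantum $\mathfrak{sl}_2$ acts on the valuative group of matroids, and that the cycles $\csm_k^q(M)$ arise from the divided powers of its lowering operator. This leads to an exact answer. Let $\MW_k$ be the group of $k$-dimensional balanced weights on the braid fan of $E$, and let $\delta(m,p)$ be the number of derangements of $m$ letters with $p$ excedances.

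\begin{introC}
For $q\in\CC$, the assignment $\B(M)\mapsto\csm_k^q(M)$ extends to a linear map $\MW_d\otimes\CC\to\MW_k\otimes\CC$. If $q\ne0$ is not a root of unity, this map is injective for $d+k\ge n-1$ and surjective for $d+k\le n-1$. If $q=1$, its rank is
\[
\sum_{m=0}^n\binom nm\min\{\delta(m,n-d-1),\,\delta(m,n-k-1)\}.
\]
\end{introC}

For the original cycles we obtain two consequences. If $d+k\ge n-2$, the cycles $\csm_k(M)$ of matroids without loops or coloops satisfy only the valuative relations. If $d+k\le n-2$, every $k$-dimensional balanced weight on the braid fan is a rational combination of CSM cycles of matroids of rank $d+1$.

Finally, the Taylor expansion in the degree formula becomes a Newton expansion.

\begin{introD}
If $M$ has rank $d+1$, then
\[
\sum_{k=0}^d\deg\bigl(\csm^q_k(M)\bigr)\,(\lambda-q)(\lambda-q^2)\cdots(\lambda-q^k)=\overline\chi_M(\lambda).
\]
\end{introD}

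We do not compute the rank in Theorem~\ref{thm:lefschetz} at $q=0$ or at roots of unity other than $1$. Example~\ref{ex:four} shows that it can drop at such values.

\subsection*{Previous work}
CSM cycles have been extended to tropical manifolds \cite{LRS2}, recovered from the conormal fan \cite{ADH}, and related to basis activities \cite{AB}. The broadest earlier extension of the balancing and valuation theorems that we know is the theory of tautological classes of Berget, Eur, Spink and Tseng \cite{BEST}, for which Schur positivity was proved in \cite{LS}. The total CSM class factors into linear terms in the Chow ring \cite{CL}, and degrees of polynomials in these terms are linear in the flag numbers of the matroid \cite{Che}. The coefficients of $\csm_k(M;\mathbf t)$ can be identified with squarefree monomials in the same classes, although we neither use nor prove this here. Products of characteristic polynomials along chains of flats also occur in motivic zeta functions \cite{JKU}. To our knowledge, the theorems above are not contained in these works.

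We rely on the description of the valuative group by Derksen and Fink \cite{DF} and on its relation to balanced fans \cite{Ham}; see also \cite{EHL}. Several ideas are borrowed. Lemma~\ref{lem:kung} is a pointed form of an identity of Kung \cite{Kun}. The words in Section~\ref{sec:operators} are those of Derksen's invariant \cite{Der}, and their gluing condition is a multi-affine version of the localization condition used in \cite{BEST}. Our raising and lowering operators imitate those on the lattice of subspaces over a finite field \cite{Sta,BLM}. The use of the full twist in Lemma~\ref{lem:symmetrizer} follows work on quantum symmetrizers \cite{Zag,Fan}. For matroids representable over $\FF_q$, Theorem~\ref{thm:degree} is a form of the critical theorem of Crapo and Rota \cite{CR}.

\section{Deformed CSM cycles of matroids}\label{sec:cycles}

Here we introduce the deformed weights and prove that they are balanced.

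Fix a set $E$ with $n\ge1$ elements, and write $\mathbf e_S\in\RR^E$ for the indicator vector of $S\subseteq E$. A chain of subsets $\F=\{\emptyset=F_0\subsetneq\dots\subsetneq F_{k+1}=E\}$ has {\bf blocks} $F_{i+1}\setminus F_i$. It determines the cone $\sigma_\F\subseteq\RR^E/\RR\mathbf e_E$ generated by $\mathbf e_{F_1},\dots,\mathbf e_{F_k}$. These cones form the {\bf braid fan}, which is unimodular. The span of $\sigma_\F$ consists of the vectors that are constant on each block. Hence a weight function $w$ on the $k$-dimensional cones is {\bf balanced} exactly when, for every chain $\G$ with $k$ blocks and every $i$,
\begin{equation}\label{eq:balanced}
\sum_{G_i\subsetneq G\subsetneq G_{i+1},\ e\in G}w(\sigma_{\G\cup\{G\}})\quad\text{is the same for all } e\in G_{i+1}\setminus G_i .
\end{equation}
The balanced integer weights form the group $\MW_k$.

For a matroid $M$ on $E$ and a chain $\F$, we write $M_i=M|F_{i+1}/F_i$. All the $M_i$ are loopless if and only if $M$ is loopless and every $F_i$ is a flat. If $M$ has rank $d+1$, its {\bf Bergman fan} $\B(M)\in\MW_d$ has weight $1$ on the $d$-dimensional cones given by such chains and weight $0$ elsewhere.

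We write $[m]_\lambda=1+\lambda+\dots+\lambda^{m-1}$. By Whitney's formula, the characteristic polynomial and its quotient by $\lambda-1$ are
\begin{equation}\label{eq:whitney}
\chi_M(\lambda)=\sum_{A\subseteq E}(-1)^{|A|}\lambda^{\rk(E)-\rk(A)},\qquad
\overline\chi_M(\lambda)=\sum_{A\subseteq E}(-1)^{|A|}[\rk(E)-\rk(A)]_\lambda .
\end{equation}
Both vanish if $M$ has a loop. For $1\le j\le\rk(E)$, the coefficient of $\lambda^{\rk(E)-j}$ in $\overline\chi_M$ is
\begin{equation}\label{eq:cj}
c_j(M)=\sum_{A\subseteq E,\ \rk(A)<j}(-1)^{|A|}.
\end{equation}

\begin{defi}\label{def:main}
Let $M$ have rank $r=d+1$ and let $0\le k\le d$. The {\bf deformed CSM cycle} $\csm_k(M;\mathbf t)$ gives the $k$-dimensional cone $\sigma_\F$ the weight
\[
\prod_{i=0}^k t_i^{\,r-\rk(F_{i+1})}\,\overline\chi_{M_i}(t_i).
\]
The {\bf $q$-CSM cycle} is $\csm_k^q(M)=q^{-\binom{k+1}2}\csm_k(M;q,\dots,q)$.
\end{defi}

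These weights are supported on the $k$-skeleton of $\B(M)$. On a chain of flats, the weight of $\csm_k^q(M)$ is $\prod_i q^{i(\rk(M_i)-1)}\,\overline\chi_{M_i}(q)\in\ZZ[q]$. Expanding in the variables, we write
\[
\csm_k(M;\mathbf t)=\sum_{I=\{m_0<\dots<m_k\}\subseteq\{1,\dots,r\}}Z_I(M)\;t_0^{\,r-m_0}\cdots t_k^{\,r-m_k}.
\]
The weight of $\sigma_\F$ in $Z_I(M)$ is
\begin{equation}\label{eq:ZI}
\prod_{i=0}^k c_{m_i-\rk(F_i)}(M_i)\qquad\text{if }\rk(F_i)<m_i\le\rk(F_{i+1})\text{ for all }i,
\end{equation}
and it is $0$ otherwise.

\begin{exa}\label{ex:rank3}
Let $M$ be loopless of rank $3$. Let $v_p$ be the number of lines through a point $p$, and let $v_\ell$ be the number of points on a line $\ell$. The corresponding rays have weights $q(q+1-v_p)$ and $q+1-v_\ell$ in $\csm_1^q(M)$. If $M$ has $N$ points, the sum in \eqref{eq:balanced} is $q^2+q+1-N$ for every $e$. For a projective plane of order $q$ all the weights vanish.
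\end{exa}

\begin{thm}\label{thm:balanced}
For every matroid $M$, the weighted fan $\csm_k(M;\mathbf t)$ is balanced.
\end{thm}

As in \cite{LRS}, the essential case is $k=1$. There the sum in \eqref{eq:balanced} has a closed form.

\begin{lemma}\label{lem:kung}
Let $N$ be a loopless matroid of rank $m$ and let $e$ be one of its elements. Summing over the proper flats $G$ that contain $e$, we have
\[
\sum_{G}x^{m-\rk(G)}\,\overline\chi_{N|G}(x)\,\overline\chi_{N/G}(y)=\frac{\overline\chi_N(xy)-\overline\chi_N(x)}{y-1}.
\]
\end{lemma}

\begin{proof}
Let $G$ be any flat containing $e$. Pairing $A$ with $A\cup e$ in \eqref{eq:whitney} gives
\[
\overline\chi_{N|G}(x)=\sum_{A\subseteq G,\ e\notin\cl(A)}(-1)^{|A|}x^{\rk(G)-\rk(A)-1}.
\]
By M\"obius inversion, $\sum_{G\supseteq H}\chi_{N/G}(y)=y^{m-\rk(H)}$ for every flat $H$, where the empty matroid has characteristic polynomial $1$. Summing over all flats $G$ containing $e$, we get
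\begin{align*}
\sum_{G\ni e}x^{m-\rk(G)}\overline\chi_{N|G}(x)\chi_{N/G}(y)
&=\sum_{A:\ e\notin\cl(A)}(-1)^{|A|}x^{m-\rk(A)-1}\sum_{G\supseteq A\cup e}\chi_{N/G}(y)\\
&=\sum_{A:\ e\notin\cl(A)}(-1)^{|A|}(xy)^{m-\rk(A)-1}=\overline\chi_N(xy).
\end{align*}
The term in which $G$ is the whole ground set equals $\overline\chi_N(x)$. Subtract it and divide by $y-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Fix $\G$ and $i$ as in \eqref{eq:balanced}, and put $N=M|G_{i+1}/G_i$. For $G_i\subsetneq G\subsetneq G_{i+1}$, let $G'=G\setminus G_i$. Up to a factor that does not depend on $G$, the weight of $\sigma_{\G\cup\{G\}}$ is
\[
t_i^{\,\rk(N)-\rk_N(G')}\,\overline\chi_{N|G'}(t_i)\,\overline\chi_{N/G'}(t_{i+1}).
\]
This vanishes unless $N$ is loopless and $G'$ is a flat of $N$. By Lemma~\ref{lem:kung}, its sum over all $G'\ni e$ does not depend on $e$.
\end{proof}

\section{Linear subspaces and hyperplane arrangements}\label{sec:planes}

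We now explain what the $q$-CSM cycles count when the matroid is representable.

Let $K$ be a field and let $\A$ be an essential arrangement of hyperplanes in $\PP^d_K$ indexed by $E$, with matroid $M$. Choosing equations identifies $\PP^d_K$ with $\PP(L)$ for a subspace $L\subseteq K^E$. If a $k$-plane $\Lambda$ lies in no hyperplane of $\A$, then $\A$ cuts out on it an arrangement whose matroid $M_\Lambda$ is loopless of rank $k+1$. Its {\bf tropicalization} is $\trop(\Lambda)=\B(M_\Lambda)$. For a loopless matroid $N$ of rank $k+1$, let $G_N$ be the locally closed subset of the Grassmannian where $M_\Lambda=N$. We write $\LL$ for the class of the affine line in the Grothendieck ring of varieties over $K$.

\begin{thm}\label{thm:planes}
With coefficients in the Grothendieck ring,
\[
\csm_k^{\LL}(M)=\sum_N[G_N]\,\B(N).
\]
In particular, if $K=\FF_q$, then $\csm_k^q(M)=\sum_\Lambda\trop(\Lambda)$, where $\Lambda$ runs over the rational $k$-planes lying in no hyperplane of $\A$. If $K=\CC$, then $\csm_k(M)=\sum_N\Eu(G_N)\,\B(N)$.
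\end{thm}

\begin{proof}
The weight of $\sigma_\F$ on the right is the class of the set $Y_\F$ of planes $\Lambda=\PP(L')$ for which all the minors $(M_\Lambda)_i$ are loopless. Put
\[
L_i=\{x\in L: x_e=0\text{ for all }e\in F_i\}.
\]
The projections of $L_i$ and of $L'\cap L_i$ to the coordinates in $F_{i+1}\setminus F_i$ represent $M_i$ and $(M_\Lambda)_i$. If some $M_i$ has a loop, then $Y_\F$ is empty and both weights vanish. We may therefore assume that $\F$ is a chain of flats.

The ranks of the $k+1$ minors $(M_\Lambda)_i$ add up to $k+1$. Thus $\Lambda\in Y_\F$ if and only if $L'$ has a basis $v_0,\dots,v_k$ such that $v_i\in L_i$ and $v_i$ has no zero coordinate in $F_{i+1}\setminus F_i$. Choose $e_i\in F_{i+1}\setminus F_i$. Exactly one such basis satisfies $(v_i)_{e_i}=1$ and $(v_i)_{e_j}=0$ for $j\ne i$. So, inside a standard affine chart of the Grassmannian, $Y_\F$ is the product over $i$ of the varieties of admissible vectors $v_i$.

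Since $\F$ consists of flats, the coordinates $e_{i+1},\dots,e_k$ are linearly independent on $L_{i+1}$. The admissible $v_i$ therefore form the product of the projective arrangement complement of $M_i$ with an affine space of dimension
\[
\dim L_{i+1}-(k-i)=d+1-\rk(F_{i+1})-(k-i).
\]
By inclusion-exclusion and \eqref{eq:whitney}, that complement has class $\overline\chi_{M_i}(\LL)$. Multiplying over $i$ gives the weight of $\sigma_\F$ in $\csm_k^\LL(M)$. The last two claims follow by counting points and by taking Euler characteristics.
\end{proof}

By \cite[Theorem 3.1]{LRS}, the formula over $\CC$ computes the $k$-dimensional part of the CSM class of the complement of $\A$ in its maximal wonderful compactification.

\section{CSM cycles come from operators on the valuative group}\label{sec:operators}

The sum over subspaces in Theorem~\ref{thm:planes} has a substitute for every matroid. We construct it in this section and then use it to prove the converse of Theorem~\ref{thm:balanced}.

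\subsection{Matroids as families of words}
Let $[M]$ be the indicator function of the base polytope of $M$. The {\bf valuative group} $\V=\V(E)=\bigoplus_r\V_r$ is the group generated by these functions, graded by rank. We use two results of Derksen and Fink \cite[Sections 3 and 5]{DF}. First, a function of matroids on $E$ is a valuation if and only if it factors linearly through $\V$. Second, for a chain of subsets $X=(X_j)$ and integers $\rho=(\rho_j)$, the function
\[
s_{X,\rho}(M)=\one\bigl(\rk_M(X_j)=\rho_j\text{ for all }j\bigr)
\]
is a valuation, and these functions generate $\operatorname{Hom}(\V,\ZZ)$.

Let $\W=\W_n$ be the free abelian group on the words of length $n$ in the letters $0$ and $1$, graded by the number of ones. For $1\le i<n$, let $C_i\subseteq\W$ be generated by the differences $u10v-u01v$ in which $u$ has length $i-1$. Given an ordering $\pi=(\pi_1,\dots,\pi_n)$ of $E$, write $\pi s_i$ for the ordering with $\pi_i$ and $\pi_{i+1}$ exchanged. Let $\T$ be the group of all maps from orderings to $\W$, and put
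\[
\cS=\{\varphi\in\T:\ \varphi(\pi)-\varphi(\pi s_i)\in C_i\text{ for all }\pi\text{ and }i\}.
\]
A matroid $M$ defines $\Phi(M)\in\T$, where the $p$-th letter of $\Phi(M)(\pi)$ is
\[
\rk(\pi_1,\dots,\pi_p)-\rk(\pi_1,\dots,\pi_{p-1}).
\]
Passing from $\pi$ to $\pi s_i$ changes only the $i$-th partial sum of this word, so $\Phi(M)\in\cS$.

The functions $s_{X,\rho}$ extend to $\cS$. Choose an ordering $\pi$ in which every $X_j$ is an initial segment. Define $s_{X,\rho}(\varphi)$ to be the sum of the coefficients in $\varphi(\pi)$ of the words whose $|X_j|$-th partial sum is $\rho_j$ for all $j$. This functional on $\W$ kills $C_i$ whenever no $X_j$ has size $i$. Hence the choice of $\pi$ does not matter.

Recall that a matroid is {\bf nested} if its cyclic flats form a chain.

\begin{prop}\label{prop:words}
The map $\Phi$ induces an isomorphism $\V\cong\cS$, and the nested matroids form a basis. If every word occurring in $\varphi\in\cS$ begins with $1$, then the expansion of $\varphi$ involves only nested matroids without loops. If every word ends with $0$, it involves only nested matroids without coloops.
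\end{prop}

\begin{proof}
The results quoted above show that $\Phi$ is well defined and injective on $\V$. The nested basis is also due to \cite{DF}. We repeat its construction in order to prove surjectivity.

Given an ordering $\pi$ and a word $a$, cut $a$ in the middle of each occurrence of $01$. The pieces have the form $1\cdots10\cdots0$. Let $\emptyset=X_0\subsetneq\dots\subsetneq X_l=E$ be the corresponding initial segments of $\pi$, and let $\rho_j$ be the corresponding partial sums of $a$. Call a pair $(X,\rho)$ obtained in this way {\it reduced}. Every word counted by $s_{X,\rho}$ has all its partial sums at most those of $a$. By induction on the sum of the partial sums, an element of $\cS$ on which all reduced $s_{X,\rho}$ vanish is zero.

A reduced pair defines the nested matroid $N(X,\rho)$ with rank function
\[
S\longmapsto\min_j\,(\rho_j+|S\setminus X_j|).
\]
Each $X_j$ has rank $\rho_j$, and the proper nonempty cyclic flats are $X_1,\dots,X_{l-1}$. This is a bijection from reduced pairs to nested matroids. If $s_{X,\rho}(N)=1$, then the rank function of $N$ is bounded above by that of $N(X,\rho)$. So the values of the reduced functionals on the nested matroids form a unitriangular matrix. Every $\varphi\in\cS$ therefore takes the same reduced values as a unique integer combination of nested matroids, and so equals it.

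If $N(X,\rho)$ has a loop, then the first piece of $a$ consists of zeros, and $s_{X,\rho}$ counts only words beginning with $0$. These functionals vanish on all loopless matroids, and on any $\varphi$ whose words begin with $1$. Their values on the nested matroids with loops again form a unitriangular matrix. Hence those matroids do not occur in the expansion of $\varphi$. The same argument applies to coloops, for which the last piece of $a$ consists of ones.
\end{proof}

From now on we identify $\V$ with $\cS$.

\subsection{Lowering and raising operators}
Let $a$ be a word with $r$ ones, numbered $1,\dots,r$ from the left. For $I\subseteq\{1,\dots,r\}$, let $\partial_Ia$ be the word obtained by keeping the ones numbered by $I$ and changing the others to $0$. Write $a^{(p)}$ for $a$ with its $p$-th letter flipped. Let $o(p)$ be the number of ones before position $p$, and $z(p)$ the number of zeros after it. Define
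\[
\D a=\sum_{p:\ a_p=1}q^{o(p)}a^{(p)},\qquad\U a=\sum_{p:\ a_p=0}q^{z(p)}a^{(p)}.
\]
Operators on words act on $\T$ one ordering at a time.

\begin{thm}\label{thm:operators}
Let $M$ have rank $r=d+1$.
\begin{enumerate}
\item Each $\partial_I$ with $|I|=k+1$ maps $\V_r$ to $\V_{k+1}$. The assignment $N\mapsto\B(N)$ is linear on $\V_{k+1}$, and $Z_I(M)=\B(\partial_I[M])$. In particular, $\csm_k(M;\mathbf t)$ is a valuation.
\item The operators $\D$ and $\U$ preserve $\V\otimes\ZZ[q]$ and are exchanged by matroid duality. In degree $r$, both on $\W$ and on $\V$, they satisfy
\begin{equation}\label{eq:commutator}
\D\U-\U\D=[n-r]_q-[r]_q .
\end{equation}
\item We have $\B(\D^{d-k}[M])=[1]_q[2]_q\cdots[d-k]_q\,\csm^q_k(M)$.
\end{enumerate}
\end{thm}

Put $q=v^2$ and let $\mathsf K$ act by $v^{2r-n}$ in degree $r$. Then \eqref{eq:commutator} says that $v^{1-n}\U$, $\D$ and $\mathsf K$ satisfy the defining relations of $U_v(\mathfrak{sl}_2)$.

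\begin{proof}
(1) The operator $\partial_I$ sends $u10v-u01v$ either to zero or to another generator of $C_i$, so it preserves $\cS$. For $N$ of rank $k+1$, the weight of $\sigma_\F$ in $\B(N)$ is
\[
\prod_{i=0}^k\Bigl(\one\bigl(\rk_N(F_{i+1})=i+1\bigr)\sum_{F_i\subseteq A_i\subseteq F_{i+1}}(-1)^{|A_i\setminus F_i|}\,\one\bigl(\rk_N(A_i)=i\bigr)\Bigr).
\]
Indeed, once $\rk_N(F_i)=i$, the inner sum runs over the sets of loops of $N_i$. The product expands into functionals $s_{X,\rho}$, so it is linear on $\V_{k+1}$.

To evaluate it on $\partial_I[M]$, replace $\rk_N(S)$ by $|I\cap\{1,\dots,\rk_M(S)\}|$. For $I=\{m_0<\dots<m_k\}$, the conditions taken together become $\rk_M(A_i)<m_i\le\rk_M(F_{i+1})$ for all $i$. By \eqref{eq:cj}, the result is \eqref{eq:ZI}.

(2) The operator $\D$ is a combination of the $\partial_I$. The word of $M^*$ for the reverse of $\pi$ is obtained from the word of $M$ for $\pi$ by reversing it and flipping every letter. This involution conjugates $\D$ to $\U$, so $\U$ also preserves $\V\otimes\ZZ[q]$.

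In $(\D\U-\U\D)a$, consider the terms that raise position $p$ and lower position $p'\neq p$. In either order the exponent of $q$ is $z(p)+o(p')+\one(p<p')$, so these terms cancel. What remains is $a$ multiplied by
\[
\sum_{a_p=0}q^{o(p)+z(p)}-\sum_{a_p=1}q^{o(p)+z(p)}.
\]
Let $g(p)$ be the number of ones in positions $\le p$ plus the number of zeros in positions $>p$. The signed term at position $p$ equals $[g(p-1)]_q-[g(p)]_q$. Since $g(0)=n-r$ and $g(n)=r$, the sum telescopes to \eqref{eq:commutator}.

(3) Let $\inv(I)$ count the pairs $m<m'$ in $\{1,\dots,r\}$ with $m\in I$ and $m'\notin I$. Summing over the orders in which $j$ given ones can be lowered, we obtain
\[
\D^j=[1]_q\cdots[j]_q\sum_{|I|=r-j}q^{\inv(I)}\partial_I
\]
in degree $r$. For $|I|=k+1$ we have $\inv(I)=\sum_{m\in I}(r-m)-\binom{k+1}2$. Hence
\begin{equation}\label{eq:qsum}
\csm_k^q(M)=\sum_{|I|=k+1}q^{\inv(I)}Z_I(M),
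\end{equation}
and the claim follows from (1).
\end{proof}

\subsection{The converse of the balancing theorem}
Fix $r$ and $k$. A {\bf multilinear rule} consists of a rational multilinear form $\Gamma_{r_0,\dots,r_k}$ for each composition $r=r_0+\dots+r_k$. Its $i$-th argument is a polynomial of degree less than $r_i$. For a loopless matroid of rank $r$, the rule gives a chain of flats the weight $\Gamma_{r_0,\dots,r_k}(\overline\chi_{M_0},\dots,\overline\chi_{M_k})$, where $r_i=\rk(M_i)$. All other weights are zero. By \eqref{eq:ZI}, each $Z_I$ is a multilinear rule.

\begin{thm}\label{thm:converse}
A multilinear rule is balanced for all matroids of rank $r$, on all finite ground sets, if and only if it is a linear combination of the rules $Z_I$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:balanced}. For the other, put $\rho_i=\rk(F_i)$ and write the weight as
\[
\sum_I\gamma(\rho;I)\prod_{i=0}^kc_{m_i-\rho_i}(M_i),
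\]
where the sum is over the $I$ with $\rho_i<m_i\le\rho_{i+1}$ for all $i$. We must show that $\gamma(\rho;I)$ does not depend on $\rho$. For fixed $I$, the numbers $\rho_l$ range independently over $m_{l-1}\le\rho_l<m_l$, so we can treat one $l$ at a time.

Apply \eqref{eq:balanced} to the block $N$ of a direct sum $M_0\oplus\dots\oplus M_{l-2}\oplus N\oplus M_{l+1}\oplus\dots\oplus M_k$. The functions $c_j$ are linearly independent on loopless matroids of a given rank, because $c_j=(-1)^{j-1}\binom{x-1}{j-1}$ on the uniform matroid with $x$ elements. Varying the summands other than $N$, we can therefore fix all $m_i$ with $i\ne l-1,l$. This reduces the problem to $k=1$.

For $k=1$, formula \eqref{eq:cj} shows that the weight of the ray of a subset $G$ is
\begin{equation}\label{eq:raysum}
\sum_{A\subseteq G\subseteq A'}(-1)^{|A|+|A'\setminus G|}\,g\bigl(\rk(A),\rk(G),\rk(A')\bigr),
\end{equation}
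where
\[
g(x,y,x')=\sum_{x<m\le y}\ \sum_{x'<m'\le r}\gamma(y;m,m').
\]
This holds for all matroids and all proper nonempty subsets $G$. It is a combination of functionals $s_{X,\rho}$. By Proposition~\ref{prop:words}, it defines a balanced weight for every $\varphi\in\cS$ of degree $r$.

Let $1\le m<y<m'\le r$ and take $n=r+3$. In the word consisting of $r$ ones, replace the letters numbered $m$, $y$ and $m'$ by $(10-01)$, and expand. This gives an element
\[
b\in C_m\cap C_{y+1}\cap C_{m'+2}.
\]
Fix $S\subseteq E$ with $|S|=y+1$. Put $\varphi(\pi)=b$ if $S$ is an initial segment of $\pi$, and $\varphi(\pi)=0$ otherwise. Only $s_{y+1}$ can change the value of $\varphi$, so $\varphi\in\cS$.

A chain $A\subseteq G\subseteq A'$ contributes to \eqref{eq:raysum} for $\varphi$ only if $|A|=m$, $G=S$ and $|A'|=m'+2$. All these chains contribute the same amount. Up to sign, it is the triple difference of $g$ over $\{m-1,m\}\times\{y-1,y\}\times\{m'-1,m'\}$, which equals
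\[
\gamma(y;m,m')-\gamma(y-1;m,m').
\]
A balanced weight supported on a single ray is zero, so this difference vanishes.
\end{proof}

\section{Linear relations among CSM cycles}\label{sec:lefschetz}

In this section all groups are tensored with $\CC$, and $q$ is a complex number.

Inserting a letter $0$ or $1$ at the position of $e$ defines linear maps $\iota_e^0,\iota_e^1\colon\V(E\setminus e)\to\V(E)$. They add $e$ as a loop and as a coloop, respectively, and they preserve nested matroids. Let $\cL=\sum_e\operatorname{im}\iota_e^0$ be the span of the matroids with a loop. It is stable under $\D$, because $\D\iota_e^0=\iota_e^0\D$.

The dimension of $\MW_k$ is a Betti number of the permutohedral variety \cite{FS}, namely the number of permutations of $n$ letters with $k$ descents. In particular $\dim\MW_k=\dim\MW_{n-1-k}$. The Bergman fans of the loopless nested matroids of rank $k+1$ form a basis of $\MW_k$ \cite{Ham}. Hence $\B$ induces isomorphisms
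\[
(\V/\cL)_{k+1}\cong\MW_k .
\]
By Proposition~\ref{prop:words}, a combination of loopless matroids vanishes in $\V/\cL$ only if it vanishes in $\V$.

Define the numbers $\delta(m,p)$ by
\begin{equation}\label{eq:delta}
\sum_p\delta(m,p)\,x^p=\sum_{(B_1,\dots,B_l)}\ \prod_{j=1}^l\bigl(x+x^2+\dots+x^{|B_j|-1}\bigr),
\end{equation}
where the sum is over the ordered partitions of an $m$-element set. Then $\delta(m,p)=\delta(m,m-p)$, and $\delta(m,p)$ counts derangements with $p$ excedances \cite{Bre}. Reading off the chain of cyclic flats shows that it also counts the nested matroids of rank $p$ on $m$ elements without loops or coloops.

\begin{thm}\label{thm:lefschetz}
Let $0\le k\le d\le n-1$. There is a unique linear map $\Psi^q\colon\MW_d\to\MW_k$ with $\Psi^q(\B(M))=\csm_k^q(M)$ for all matroids $M$ of rank $d+1$ on $E$.
\begin{enumerate}
\item Suppose that $q\ne0$ is not a root of unity. Then $\Psi^q$ is injective for $d+k\ge n-1$ and surjective for $d+k\le n-1$.
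\item The rank of $\Psi^1$ is
\[
\sum_{m=0}^n\binom nm\min\{\delta(m,n-d-1),\,\delta(m,n-k-1)\}.
\]
For $d+k\le n-2$ it is surjective. For $d+k\ge n-2$ it is injective on the span of the Bergman fans of matroids without coloops.
\end{enumerate}
\end{thm}

The proof uses three lemmas. The first is the usual Lefschetz property of representations of $\mathfrak{sl}_2$.

\begin{lemma}\label{lem:strings}
Suppose that $q=1$, or that $q\ne0$ is not a root of unity. Let $H=\bigoplus_{r=0}^nH_r$ be finite-dimensional, with operators $\D$ and $\U$ of degrees $-1$ and $1$ satisfying \eqref{eq:commutator}. For $r\ge s$, the map $\D^{r-s}\colon H_r\to H_s$ is injective if $r+s\ge n$ and surjective if $r+s\le n$.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator}, the operator $\U\D^j-\D^j\U$ is a scalar multiple of $\D^{j-1}$ on $H_r$. For $1\le j\le2r-n$, the scalar is
\[
\sum_{l=0}^{j-1}\bigl([r-l]_q-[n-r+l]_q\bigr)=q^{n-r}\,[j]_q\,[2r-n-j+1]_q\ne0 .
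\]
Suppose that $x\in H_r$ and $\D^jx=0$ for such a $j$. Then $\D^{j+1}\U x=0$, so $\U x=0$ by descending induction on $r$. It follows that $\D^{j-1}x=0$, and repeating the argument gives $x=0$. This proves injectivity.

By symmetry, $\U^{2r-n}$ is injective on $H_{n-r}$ for $2r\ge n$. So $\D^{n-2s}\colon H_{n-s}\to H_s$ is bijective for $2s\le n$. If $r+s\le n$, this map factors through $H_r$, which proves surjectivity.
\end{proof}

Lemma~\ref{lem:strings} does not apply directly to $\V/\cL$, since $\U$ does not preserve $\cL$. Applied to $\V$, it gives surjectivity for $d+k\le n-2$, one step short of part (1). We gain that step by presenting $\V/\cL$ as a quotient of a sum of copies of $\W_{n-1}$.

For the next two lemmas, assume that $q\neq0$ is not a root of unity. Let $T_i$ act on the letters in positions $i$ and $i+1$ of a word by
\[
00\mapsto00,\qquad11\mapsto11,\qquad01\mapsto10,\qquad10\mapsto(1-q^{-1})\cdot10+q^{-1}\cdot01 .
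\]
The image of $T_i-1$ is $C_i$, and $T_i$ acts on $C_i$ by $-q^{-1}$. Moreover, $T_i$ commutes with $\D$. To see this, note that $T_i$ fixes $01+q\cdot10$ and preserves both the number of ones and the sum of coefficients.

Multiply each word by $q$ raised to the number of pairs in which a one precedes a zero. In this basis the operators $qT_i$ give the standard permutation modules of the Iwahori-Hecke algebra of $\mathfrak S_n$. In particular the $T_i$ satisfy the braid relations, so $T_w$ is defined for every $w\in\mathfrak S_n$.

For $J\subseteq\{1,\dots,n-1\}$, let $\mathfrak S_J$ be generated by the $s_i$ with $i\in J$, and let $w_J$ be its longest element. We need the following facts; see \cite[Chapters 7 and 9]{GP}. The Hecke algebra of $\mathfrak S_m$ is semisimple. In our normalization, the square of the longest element acts on the simple module labeled by a partition $\lambda$ by the scalar $q^{c(\lambda)-\binom m2}$, where $c(\lambda)$ is the sum of the contents of $\lambda$. The exponent is negative except for $\lambda=(m)$, where every $T_i$ acts by $1$. Applying this to the factors of $\mathfrak S_J$, we see that
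\begin{equation}\label{eq:twist}
T_{w_J}^2\text{ is diagonalizable on }\W,\text{ and its fixed vectors are fixed by all }T_i\text{ with }i\in J.
\end{equation}

Define operators on $\T$ by $(\tau_w\varphi)(\pi)=T_w\,\varphi(\pi w)$, and write $\tau_i=\tau_{s_i}$. Then $\tau_{ww'}=\tau_w\tau_{w'}$ whenever the lengths add. Put
\[
P_J=\sum_{w\in\mathfrak S_J}\tau_w,\qquad\cS_J=\{\varphi\in\T:\ \varphi(\pi)-\varphi(\pi s_i)\in C_i\text{ for all }\pi\text{ and all }i\in J\}.
\]
We write $P$ for $P_J$ when $J=\{1,\dots,n-1\}$.

\begin{lemma}\label{lem:symmetrizer}
We have $P_J\T=\cS_J$ for every $J$. In particular, $P\T=\V$.
\end{lemma}

\begin{proof}
For $i\in J$, the operator $P_J$ has $1+\tau_i$ as a left factor. Modulo $C_i$, the value of $(1+\tau_i)\varphi$ at $\pi$ is $\varphi(\pi)+\varphi(\pi s_i)$, which is unchanged when $\pi$ is replaced by $\pi s_i$. Hence $P_J\T\subseteq\cS_J$.

We prove the other inclusion by induction on $|J|$, the case $J=\emptyset$ being trivial. For $J'\subseteq J$, let $R_{J'}$ be the sum of the $\tau_w$ over those $w\in\mathfrak S_J$ with no right descent in $J'$. Then $P_J=R_{J'}P_{J'}$ and $R_J=1$. Only $w_J$ has every element of $J$ as a descent, so inclusion-exclusion gives Solomon's identity \cite{Sol}
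\[
\sum_{J'\subseteq J}(-1)^{|J'|}R_{J'}=\tau_{w_J}.
\]
Let $\varphi\in\cS_J$. For $J'\ne J$ we have $\varphi\in P_{J'}\T$ by induction, so $R_{J'}\varphi\in P_J\T$. Therefore
\[
\tau_{w_J}\varphi\equiv(-1)^{|J|}\varphi\pmod{P_J\T}.
\]
In particular $\tau_{w_J}\varphi\in\cS_J$, and we may apply the congruence a second time. It follows that $\theta=\tau_{w_J}^2$ preserves $\cS_J$ and that $(\theta-1)\cS_J\subseteq P_J\T$.

Since $w_J^2=1$, the operator $\theta$ acts by $T_{w_J}^2$ on each value. By \eqref{eq:twist} it is diagonalizable, so it remains to consider $\varphi\in\cS_J$ with $\theta\varphi=\varphi$. Every value of such a $\varphi$ is fixed by $T_i$ for $i\in J$. The difference $\varphi(\pi)-\varphi(\pi s_i)$ also lies in $C_i$, where $T_i$ acts by $-q^{-1}\ne1$. This difference is therefore zero. Thus $\tau_i\varphi=\varphi$ for all $i\in J$, and $\varphi=P_J\varphi/|\mathfrak S_J|$.
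\end{proof}

\begin{lemma}\label{lem:loops}
Let $\T^0\subseteq\T$ consist of the maps all of whose words begin with $0$. Then $P\T^0\subseteq\cL$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $\varphi\in\T^0$ is supported on orderings that begin with a fixed element $e$. For $J=\{2,\dots,n-1\}$ we have
\[
P=(1+\tau_1+\tau_2\tau_1+\dots+\tau_{n-1}\cdots\tau_1)\,P_J .
\]
The element $P_J\varphi\in\cS_J$ is again supported on orderings that begin with $e$, and its words begin with $0$. Removing $e$ and this first letter gives an element $\psi\in\V(E\setminus e)$, by Proposition~\ref{prop:words}. Now $\tau_{p-1}\cdots\tau_1P_J\varphi$ is supported on the orderings in which $e$ has position $p$. The operator $T_{p-1}\cdots T_1$ moves the initial $0$ of a word to position $p$. Hence $P\varphi=\iota_e^0\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
The valuation $\csm_k^q$ vanishes on $\cL$, so $\Psi^q$ exists and is unique. For the values of $q$ in (1) and (2), Theorem~\ref{thm:operators} identifies it with a nonzero multiple of
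\[
\D^{d-k}\colon(\V/\cL)_{d+1}\to(\V/\cL)_{k+1}.
\]

(1) By Lemmas~\ref{lem:symmetrizer} and~\ref{lem:loops}, the operator $P$ induces a graded surjection $\T/\T^0\to\V/\cL$ that commutes with $\D$. Deleting the initial letter $1$ identifies $\T/\T^0$ with a direct sum of copies of $\W_{n-1}$. This lowers degrees by one and turns $\D$ into $q\D$. By Lemma~\ref{lem:strings}, the map $\D^{d-k}$ from degree $d$ to degree $k$ of $\W_{n-1}$ is surjective when $d+k\le n-1$. So $\Psi^q$ is surjective in this range.

When $d+k=n-1$, the dimensions agree, so $\Psi^q$ is bijective. If $d+k\ge n-1$, put $k'=n-1-d\le k$. Then $\D^{d-k'}=\D^{k-k'}\D^{d-k}$ is injective on $(\V/\cL)_{d+1}$, and hence so is $\D^{d-k}$.

(2) At $q=1$ the operators $\D$ and $\U$ act letter by letter, so
\begin{equation}\label{eq:leibniz}
\D\iota_e^1=\iota_e^1\D+\iota_e^0,\qquad\U\iota_e^0=\iota_e^0\U+\iota_e^1,\qquad\U\iota_e^1=\iota_e^1\U .
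\end{equation}
Both operators thus preserve the span of the matroids with a loop or a coloop. Let $H(E)$ be the quotient of $\V(E)$ by this span. The nested matroids without loops or coloops form a basis of $H(E)$, so $\dim H(E)_p=\delta(|E|,p)$. By Lemma~\ref{lem:strings}, every power of $\D$ has maximal rank in each degree of $H(E)$.

Sorting the loopless nested matroids by their set $C$ of coloops gives a decomposition
\[
\V/\cL\cong\bigoplus_{C\subseteq E}H(E\setminus C),
\]
and we claim that it is compatible with $\D$. If $M$ has no coloops, then all its words end with $0$, and so do those of $\D[M]$. By Proposition~\ref{prop:words}, $\D[M]$ is a combination of nested matroids without coloops. This proves the claim for $C=\emptyset$. The general case follows from \eqref{eq:leibniz}, since $\D\iota_e^1\equiv\iota_e^1\D$ modulo $\cL$.

Adding coloops does not change the corank. A summand with $|E\setminus C|=m$ therefore contributes $\min\{\delta(m,n-d-1),\delta(m,n-k-1)\}$ to the rank of $\Psi^1$. The last two assertions follow from Lemma~\ref{lem:strings} with $r=d+1$ and $s=k+1$, applied to $\V$ and to $H(E)$ respectively.
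\end{proof}

\begin{exa}\label{ex:four}
Let $n=4$, $d=2$ and $k=1$. A basis of $\MW_2$ is given by the eleven loopless matroids with a single circuit. As coordinates on $\MW_1$ we take the weights of the subsets of sizes $2$ and $3$, together with the sum in \eqref{eq:balanced}. Example~\ref{ex:rank3} gives the matrix of $\Psi^q$, which splits under $\mathfrak S_4$. On the components of types $(2,2)$, $(3,1)$ and $(4)$, the blocks are
\[
\begin{pmatrix}q^2-1\end{pmatrix},\qquad
\begin{pmatrix}(q-1)^2&1-q\\2(q-1)&q-2\end{pmatrix},\qquad
\begin{pmatrix}q^2-1&2(q-1)&q-1\\3(q-1)&q-2&0\\6(h+1)&4h&h\end{pmatrix},
\]
where $h=q^2+q-3$. They occur with multiplicities $2$, $3$ and $1$, so
\[
\det\Psi^q=\pm\,q^4(q-1)^9(q+1)^3(q^2-q+1).
\]
At $q=1$ the rank is $5$, as Theorem~\ref{thm:lefschetz} predicts. The map also fails to be bijective at $q=0$, at $q=-1$, and at the primitive sixth roots of unity.
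\end{exa}

\section{Degrees of the deformed cycles}\label{sec:degrees}

We conclude by computing degrees. The {\bf degree} $\deg\colon\MW_k\to\ZZ$ is given by stable intersection with $k$ copies of the standard tropical hyperplane. We use only that it is linear and takes the value $1$ on the Bergman fan of every loopless matroid \cite[Section 5]{LRS}.

\begin{thm}\label{thm:degree}
Let $M$ have rank $d+1$. Then $\deg Z_I(M)=c_{\min I}(M)$ for every nonempty $I$, and
\[
\sum_{k=0}^d\deg\bigl(\csm^q_k(M)\bigr)\prod_{i=1}^k(\lambda-q^i)=\overline\chi_M(\lambda).
\]
\end{thm}

\begin{proof}
For every matroid $N$ of positive rank,
\[
\deg\B(N)=\sum_{A\subseteq E}(-1)^{|A|}\,\one\bigl(\rk_N(A)=0\bigr),
\]
since both sides are $1$ if $N$ is loopless and $0$ otherwise. This identity is linear on $\V$. On $\partial_I[M]$, the condition $\rk_N(A)=0$ becomes $\rk_M(A)<\min I$. The first claim now follows from Theorem~\ref{thm:operators} and \eqref{eq:cj}.

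Summing over $I$ as in \eqref{eq:qsum} gives
\[
\deg\bigl(\csm_k^q(M)\bigr)=\sum_{A\subseteq E}(-1)^{|A|}\qbinom{d+1-\rk(A)}{k+1}.
\]
The $q$-binomial theorem $\lambda^m=\sum_s\qbinom ms\prod_{i=0}^{s-1}(\lambda-q^i)$ can be rewritten as
\[
[m]_\lambda=\sum_{k\ge0}\qbinom m{k+1}\prod_{i=1}^k(\lambda-q^i).
\]
Substituting this in \eqref{eq:whitney} proves the second claim.
\end{proof}

At $q=1$ and $\lambda=1+t$, this is the degree formula of \cite{LRS}.

\end{document}
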